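\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Arnold diffusion for a pendulum and a rotor:\\ A necessary and sufficient condition, with optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the \emph{a priori} unstable Hamiltonian
$\pm(p^2/2+\cos q-1)+I^2/2+\eps\cos q\;g(\vp,t)$, for which Delshams and Huguet proved diffusion under several conditions on the Fourier coefficients of the analytic function $g$. We determine all the analytic functions $g$ that produce diffusion. The action $I$ can cross a prescribed interval for all small $\eps>0$ if and only if $g$ is not a function of a single angle $k\vp-lt$. The crossing can then be made in time $O(\eps^{-1}\log(1/\eps))$, which is optimal for trajectories close to the separatrix. No genericity or non-degeneracy is assumed on $g$. The mechanism uses homoclinic excursions with two or three pulses.
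\end{abstract}

\section{Introduction}

The purpose of this paper is to decide exactly which perturbations give rise to Arnold diffusion in the model studied by Delshams and Huguet in \cite{DH11}, and to find the time that the diffusion takes.

Arnold \cite{A64} discovered that an arbitrarily small perturbation of an integrable system can change an action by a quantity of order one. His example is built from a pendulum and a rotor. Systems of this kind, which are hyperbolic before being perturbed, are called \emph{a priori} unstable \cite{CG94}. Diffusion is now known to be generic among them, by geometric methods \cite{DLS06,DH09,GLS20}, by variational methods \cite{CY04}, and through the separatrix map \cite{T04,DT18}. The last method also gives the diffusion time $O(\eps^{-1}\log(1/\eps))$, which Berti, Biasco and Bolle \cite{BBB03} had obtained away from resonances and had shown to be optimal. In the analytic category, genericity was proved by Chen and de la Llave \cite{CL22}, and for a prescribed interval of actions by Delshams and Zhang \cite{DZ24}.

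These theorems do not decide the question for a perturbation that fails their non-degeneracy conditions. For perturbations $\eps\cos q\,g(\vp,t)$, the theorem of \cite{DH11} gives explicit sufficient conditions: two-sided exponential bounds on the Fourier coefficients of $g$, fast enough decay, and a restriction on the ratio of the two leading ones. It applies to actions $I>-1/2$. Delshams and Schaefer \cite{DS17,DS18} later treated every $g$ that consists of exactly two independent harmonics, with a time estimate in part of the parameter range. In the other direction, it is observed in \cite{DH11} that a first integral prevents diffusion when $g$ depends on a single angle $k\vp-lt$.

Our main result, Theorem~\ref{teo:main}, says that this is the only obstruction. Every other analytic $g$ produces diffusion across every interval of actions, in time $O(\eps^{-1}\log(1/\eps))$.

The usual scattering maps \cite{DLS08}, computed to first order, cannot give such a result. For $g=\cos(t-\sin\vp)$ the Melnikov potential at $I=0$ is a multiple of $g$, so all the reduced Poincar\'e functions are constant at $I=0$, and all these maps preserve the torus $I=0$ to first order. We use instead excursions in which the pendulum makes two or three turns in quick succession. The pendulum takes up energy at one phase of the perturbation and returns it at another, and the two exchanges need not have opposite effects on $I$. We show that some such excursion increases $I$, unless $g$ has a very rigid form. In that case there is one exceptional resonance, which we cross by switching between two averaged Hamiltonians.

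Several tools come from earlier work. The recursion that describes successive turns is the separatrix map, see \cite{T02}, and its use to detect multi-pulse homoclinic orbits is the Melnikov method of Camassa, Kova\v{c}i\v{c} and Tin \cite{CKT98}. Extending a trajectory step by step, and crossing a resonance like a pendulum with a small torque, are ideas from \cite{T04,DT18}. Drift obtained by alternating two conservative dynamics appears in \cite{M02,GT08}. We prove the versions that we need. The main new ingredients are Proposition~\ref{prop:train} and the treatment of the exceptional resonance.

Section~\ref{sec:main} presents the model and the theorem. Section~\ref{sec:proof} contains the proof, divided into six parts.

\section{Set up and main result}\label{sec:main}

We consider the Hamiltonian
\begin{equation}\label{eq:ham}
H_\eps=\sigma P(p,q)+\frac{I^2}{2}+\eps f(q)g(\vp,t),\qquad
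P(p,q)=\frac{p^2}{2}+\cos q-1,\qquad \sigma=\pm1,
\end{equation}
where $f$ and $g$ are real analytic on $\tor=\rr/2\pi\zz$ and $\tor^2$. Let $q_0(\tau)=4\arctan e^{\tau}$ be the separatrix of the pendulum, and put $v_0(\tau)=f(0)-f(q_0(\tau))$. The case of interest is $f(q)=\cos q$, but we will only use that
\begin{equation}\label{eq:f}
f'(0)=0,\qquad
\widehat v_0(\varkappa):=\int_{\rr}v_0(\tau)e^{\mathrm{i}\varkappa\tau}\,d\tau\neq0\quad\text{for all }\varkappa\in\rr .
\end{equation}
This holds for $f=\cos q$ and for Arnold's choice $f=\cos q-1$. In both cases $v_0=2/\cosh^2\tau$ and $\widehat v_0(\varkappa)=2\pi\varkappa/\sinh(\pi\varkappa/2)$.

Write $g=\sum g_{k,l}e^{\mathrm{i}(k\vp-lt)}$. We say that $g$ \emph{has two independent harmonics} if the vectors $(k,l)$ with $g_{k,l}\ne0$ span $\rr^2$. The total number of harmonics is arbitrary. The condition fails exactly when $g$ is a function of one integer combination $k\vp-lt$.

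\begin{theorem}\label{teo:main}
Let $f(q)=\cos q$, or any analytic function satisfying \eqref{eq:f}. Let $g$ be analytic and let $I_-<I_+$ be real numbers. There are $\eps^*,c,C>0$ such that the following holds for $0<|\eps|<\eps^*$.
\begin{enumerate}
\item[(a)] If $g$ has two independent harmonics, Hamiltonian \eqref{eq:ham} has a trajectory such that
\[
I(0)\le I_-,\qquad I(T)\ge I_+,\qquad 0<T\le\frac{C}{|\eps|}\log\frac1{|\eps|},
\]
and $|P|\le C|\eps|$ on $[0,T]$.
\item[(b)] A trajectory that goes from $I\le I_-$ to $I\ge I_+$ inside the region $|P|\le\sqrt{|\eps|}$ takes a time at least $c|\eps|^{-1}\log(1/|\eps|)$.
\item[(c)] If $g$ does not have two independent harmonics, no trajectory goes from $I\le I_-$ to $I\ge I_+$.
\end{enumerate}
\end{theorem}

The change $(I,\vp)\mapsto(-I,-\vp)$ gives the same statement for decreasing action.

\begin{rem}
When $\sigma=1$ and $g$ is a trigonometric polynomial, the lower bound in (b) holds for all trajectories with initial momenta in a fixed bounded set \cite[Theorem 1.2]{BBB03}. For general $g$ we prove it only in the stated region. As in \cite{DH11,DS18}, the threshold $\eps^*$ depends on $I_\pm$, so the theorem does not provide unbounded trajectories for a fixed $\eps$.
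\end{rem}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

Since $f'(0)=0$, the set $\widetilde\Lambda=\{p=q=0\}$ is a normally hyperbolic invariant manifold (NHIM). The diffusing trajectory alternates between waiting close to $\widetilde\Lambda$ and making excursions along the separatrix. Part 1 describes one turn of the pendulum. Part 2 finds excursions that increase $I$ in the limit $\eps\to0$, and Part 3 shows that true trajectories can perform them at times of our choice. Parts 4 and 5 choose these times so as to overcome the inner dynamics, which proves (a). Part 6 proves (b) and (c).

Replacing $g$ by $-g$ if necessary, we take $\eps>0$. The letters $c,C$ denote positive constants independent of $\eps$. We write
\[
\lambda=\log(32/\eps),\qquad w=1-\cos q,\qquad v=f(0)-f(q),\qquad \omega=(I,1),
\]
and $\partial_\omega$ denotes the derivative on $\tor^2$ in the direction $\omega$. The equations of motion give
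\begin{equation}\label{eq:motion}
\ddot q=\sin q-\sigma\eps f'(q)g,\qquad \dot P=\sigma\eps g\,\dot v,\qquad
\dot\vp=I,\qquad \dot I=-\eps f(0)g_\vp+\eps v g_\vp .
\end{equation}
The Melnikov potential and its two relevant derivatives are
\[
\LL(I,x)=\int_\rr v_0(\tau)g(x+\tau\omega)\,d\tau\quad(x\in\tor^2),\qquad
M=\partial_\omega\LL,\qquad N=\partial_\vp\LL .
\]
By \eqref{eq:f}, $\LL(I,\cdot)$ has the same harmonics as $g$, for every $I$.

\subsection{Part 1. Motion close to the NHIM and its separatrix}

A \emph{pulse} of a solution is a time $t_1$ at which $q\equiv\pi \pmod{2\pi}$ and $\dot q>0$. Its \emph{phase} is $x=(\vp(t_1),t_1)\in\tor^2$. We only consider pulses with $|I|\le R$ and $|P|\le R\eps$, for a fixed $R$. The estimates of this part are uniform once $R$ is fixed.

After a pulse, let $t_*\le\infty$ be the first time at which $q\in2\pi\zz$ or $\dot q=0$. The \emph{outgoing energy} is $E^+=P(t_*)/\eps$. Since $|f'(q)|\le C\dist(q,2\pi\zz)$, for $t_1\le t\le t_*$ we have
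\begin{equation}\label{eq:tail}
\Big|\int_t^{t_*}|\dot v|\,dt'\Big|\le Cw(t),\qquad P(t)=\eps E^++O(\eps w(t)).
\end{equation}
Close to $q=0$ one has $\ddot q/q\ge1/2$. Hence $E^+>0$ if $q$ crosses $2\pi\zz$, $E^+<0$ if it turns back, and $E^+=0$ if $t_*=\infty$, in which case $w\to0$. The number $E^+$ depends continuously on the solution. This follows from the implicit function theorem where $E^+\neq0$, and from \eqref{eq:tail} where $E^+=0$.

The \emph{incoming energy} $E^-$ is defined in the same way backwards in time. The \emph{loop} of the pulse is the time interval between the two instants $t_*$. If $E^+=E>0$ there is a next pulse $t_2$, with incoming energy $E$, and we call $[t_1,t_2]$ a \emph{passage of energy $E$}. On it,
\begin{equation}\label{eq:speed}
\dot q^2=2(\eps E+w)(1+O(\eps)).
\end{equation}

\begin{lemma}\label{lem:C0}
Consider a pulse $t_1$ with action $I$ and phase $x$.
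\begin{enumerate}
\item[(i)] $E^+=E^--\sigma M(I,x)+o(1)$.
\item[(ii)] On a half of the loop with non-negative energy, $w\le8e^{-|t-t_1|}$. If $E^\pm\ge0$, the integral of $vg_\vp$ over the loop is $N(I,x)+o(1)$.
\item[(iii)] A passage of energy $E$ satisfies
\[
t_2-t_1=(1+O(\eps))(\lambda-\log E+o(1)),\qquad
\int_{t_1}^{t_2}\frac{\eps\,dt}{\dot q^2}=\frac{1+o(1)}{E}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $\tau$, at time $t_1+\tau$ the pair $(q,\dot q)$ is $o(1)$-close to $(q_0,\dot q_0)(\tau)$, and $(\vp,t)$ is $o(1)$-close to $x+\tau\omega$. The tails of $E^+-E^-=\sigma\int g\dot v$ are controlled by \eqref{eq:tail}. So this integral is $\sigma\int g(x+\tau\omega)\dot v_0\,d\tau+o(1)$, and integration by parts gives (i).

For non-negative energy, $\dot q\ge(1-C\eps)\sqrt{2w}$. Comparison with the separatrix gives the bound on $w$, and (ii) follows because $|v|\le Cw$.

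For (iii), use \eqref{eq:speed} and the classical asymptotics, as $h\downarrow0$,
\[
\int_{-\pi}^{\pi}\frac{dq}{(2h+2w)^{1/2}}=\log\frac{32}{h}+o(1),\qquad
\int_{-\pi}^{\pi}\frac{dq}{(2h+2w)^{3/2}}=\frac{1+o(1)}{h}.\qedhere
\]
\end{proof}

We also need derivatives. Given a one-parameter family of solutions with $\dot q>0$, let $\xi$ and $\eta$ be the derivatives of $q$ and $\vp$ with respect to the parameter, at fixed time. Put
\[
\vt=-\xi/\dot q,\qquad d=(\dot q\dot\xi-\ddot q\xi)/\eps,\qquad Z=|\eta|+\lambda|\dot\eta|,\qquad A=\eps/\dot q^2 .
\]
At a pulse, $\vt$ is the derivative of the pulse time. Differentiating \eqref{eq:motion} we get $\ddot\eta=-\eps fg_{\vp\vp}\eta-\eps\dot vg_\vp\vt$ and
\begin{equation}\label{eq:var}
\dot\vt=-Ad,\qquad \dot d=\sigma\dot v\,(\vt\,\partial_\omega g+\eta\,g_\vp),\qquad
\dot Z\le Z/\lambda+C\eps\lambda|\dot v\vt| .
\end{equation}
At a pulse with phase $x$ we define
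\begin{equation}\label{eq:dpm}
d^\pm=d+\sigma\vt\int_0^{\pm\infty}\dot v_0(\tau)\,\partial_\omega g(x+\tau\omega)\,d\tau,
\qquad\text{so that}\qquad d^+=d^--\sigma\vt\,\partial_\omega M(I,x).
\end{equation}
A subscript $j$ indicates the value at the pulse $t_j$.

\begin{lemma}\label{lem:C1}
Consider a passage of energy $E\le R$ and duration at most $2\eps^{-2/3}$. If $|\vt_1|+|d_1^+|\le R$ and $Z(t_1)\le R\sqrt\eps$, then
\[
\vt_2=\vt_1-\frac{d_1^++o(1)}{E},\qquad d_2^-=d_1^++\frac{o(1)}{E},\qquad
Z(t)\le C\sqrt{\frac{\eps}{E}}+\frac{C\eps\lambda}{E}\,e^{t-t_2}\quad\text{on }[t_1,t_2].
\]
\end{lemma}

\begin{proof}
The action stays bounded during the passage. By \eqref{eq:speed}, $Aw\le C\eps$, so $\int Aw\,dt=o(1)$. By Fubini's theorem and \eqref{eq:tail}, on the half of the passage adjacent to $t_j$,
\begin{equation}\label{eq:fub}
\int|\dot v|\,|\vt-\vt_j|\,dt\le C\sup|d|\int Aw\,dt=o(1)\sup|d| .
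\end{equation}

Let $D=\sup|d|$ on $[t_1,t_*]$. From \eqref{eq:fub} and Gronwall's inequality, $Z\le C\sqrt\eps\,(1+D)e^{(t-t_1)/\lambda}$ on this interval. Since $|\dot v|\le C\sqrt w$ decays exponentially, $\int|\dot v|Z=o(1+D)$. The equation for $d$ now gives $D\le C+o(D)$. Hence $D\le C$, and $d=d_1^++O(w)+o(1)$ on $[t_1,t_*]$.

Let $\Theta=1/E+\sup|\vt|$, the supremum being over $[t_*,t_2]$. We have $e^{(t_2-t_1)/\lambda}\le CE^{-1/2}$ by Lemma~\ref{lem:C0}(iii), and $\int_{t_*}^t|\dot v|\le Ce^{t-t_2}$. Therefore, on the whole passage,
\[
Z\le C\sqrt{\eps/E}+C\eps\lambda\Theta e^{t-t_2},\qquad d=d_1^++o(1)+O(\Theta w).
\]
Integrating $\dot\vt=-Ad$ gives $\vt(t)=\vt_1-d_1^+\int_{t_1}^tA+o(\Theta)$. By Lemma~\ref{lem:C0}(iii), $\Theta\le C/E$, and the assertions on $\vt_2$ and $Z$ follow. Finally, integrate the equation for $d$ over $[t_*,t_2]$. By \eqref{eq:fub}, replacing $\vt$ by $\vt_2$ costs $o(1/E)$, and the term with $\eta$ is also $o(1/E)$. This gives the formula for $d_2^-$.
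\end{proof}

\subsection{Part 2. Outer dynamics (trains of pulses)}

In Parts 2, 3 and 5 we assume that $g$ has two independent harmonics. Lemma~\ref{lem:C0} leads to the recursion
\begin{equation}\label{eq:rec}
E_0=0,\qquad E_j=E_{j-1}-\sigma M(I,x_j),\qquad x_{j+1}=x_j+b-\omega\log E_j ,
\end{equation}
where $b\in\tor^2$ stands for $\lambda\omega$. We treat $(I,b)$ as a free parameter. A \emph{train} for $(I,b)$ is a solution $x_1,\dots,x_n$, with $n=2$ or $3$, such that
\[
E_1,\dots,E_{n-1}>0,\qquad E_n=0,\qquad \partial_\omega E_n\ne0,
\]
where $E_n$ is regarded as a function of $x_1$. Its \emph{gain} is $\sum_jN(I,x_j)$.

A rational action $I_*=l/k$, in lowest terms, is \emph{exceptional} if
\begin{equation}\label{eq:rigid}
g(\vp,t)=G\big(t-a(\vp-I_*t)\big),
\end{equation}
where $G$ and $a$ are analytic, $G$ is periodic and non-constant, and $a$ is not affine. Then $\nabla g$ is a multiple of $(-a',1+I_*a')$, and this direction determines $a'$. It follows that $a'$ has period $2\pi/k$. It also follows that there is at most one exceptional action. Indeed, with two of them the direction of $\nabla g$ would be locally constant along two transverse families of lines, and $a'$ would be constant. A pair $(I_*,b)$, with $b=(b_1,b_2)$, is called \emph{exceptional} if moreover $b_1-I_*b_2$ belongs to the group of periods of $a'$.

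\begin{prop}\label{prop:train}
For every pair $(I,b)$ that is not exceptional there is a train with positive gain.
\end{prop}

Fix $(I,b)$. On the universal cover of $\tor^2$ we use coordinates $(\theta,\tau)$, where $x=(\theta+I\tau,\tau)$. Then $M=\LL_\tau$ and $N=\LL_\theta$, and a \emph{line} will mean a set $\theta=\mathrm{const}$. Let $\beta$ be the $\theta$-coordinate of a lift of $b$. No directional derivative of $\LL$ vanishes identically, because $\LL$ has two independent harmonics.

A point is a \emph{regular zero} if, near it, $M$ is a non-vanishing analytic function times an odd power of $\tau-a(\theta)$, for some analytic $a$ whose graph contains the point. By the Weierstrass preparation theorem, for all but countably many $\theta$ every local extremum of $\LL(\theta,\cdot)$ is a regular zero. The next lemma produces trains even when these zeros are not simple.

\begin{lemma}\label{lem:train}
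Let $y_1,\dots,y_n$ be regular zeros, $n=2$ or $3$. Assume that, along a sequence of values of $(T_1,\dots,T_{n-1})$,
\[
T_j\to\infty,\qquad y_j+b+T_j\omega\to y_{j+1}\quad\text{in }\tor^2 .
\]
If $n=3$, assume also that $T_2-T_1=\Delta>0$ is fixed. Then there is a sequence of trains with $x_j\to y_j$ and, for $j<n$, $E_je^{T_j}\to1$.
\end{lemma}

\begin{proof}
After changing the $T_j$ by $o(1)$, the points $\tilde y_1=y_1$, $\tilde y_{j+1}=\tilde y_j+b+T_j\omega$ lie on the zero curves through the $y_j$. With $x_j=\tilde y_j+u_j\omega$, we have to solve
\begin{equation}\label{eq:sys}
-\sigma M(\tilde y_j+u_j\omega)=E_j-E_{j-1},\qquad j=1,\dots,n,
\end{equation}
where $E_0=E_n=0$ and $E_j=\exp(-T_j-u_{j+1}+u_j)$ otherwise. The left-hand side maps a fixed small interval of values of $u_j$ homeomorphically onto a set containing a fixed neighborhood of $0$. The right-hand side tends to $0$ uniformly. Inverting the left-hand sides and applying Brouwer's theorem, we get a solution with $u_j\to0$.

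Since $\Delta>0$, every $|M(x_j)|$ is comparable with $E_1$. Hence $|\partial_\omega M(x_j)|\ge c|M(x_j)/u_j|\gg E_1$, and the Jacobian matrix of \eqref{eq:sys} is diagonally dominant. If $\partial_\omega E_n$ vanished, differentiation of \eqref{eq:rec} would give a non-zero vector in its kernel.
\end{proof}

If $I$ is irrational, the lemma applies to any two regular zeros. If $I=l/k$, it applies to any regular zeros on the lines $\theta$, $\theta+\beta$ and, for $n=3$, $\theta+2\beta$, since multiples of $2\pi k$ can be added to each $T_j$.

\begin{proof}[Proof of Proposition \ref{prop:train}]
We will use the following observation. Let $\LL^*(\theta)$ be the minimum, or the maximum, of $\LL(\theta,\cdot)$ over a compact interval that depends continuously on $\theta$, and suppose that it is attained only at interior points. For rational $I$ we also allow the minimum over $\rr$. Then $\LL^*$ is locally Lipschitz. For almost every $\theta$, each point where it is attained is a regular zero with $N=(\LL^*)'(\theta)$.

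\smallskip\noindent\emph{Step 1.} Suppose that $I$ is rational and that $\LL^*=\min_{\tau\in\rr}\LL$ is not constant. The periodic functions
\[
\LL^*(\theta)+\LL^*(\theta+\beta),\qquad \LL^*(\theta)+\LL^*(\theta+\beta)+\LL^*(\theta+2\beta)
\]
are not both constant. So one of them has positive derivative on a set of positive measure. Lemma~\ref{lem:train}, applied to minimum points on the corresponding lines, gives a train with positive gain. From now on we may assume, for rational $I$, that every line contains a global minimum of $\LL$.

\smallskip\noindent\emph{Step 2.} Suppose that $N(y_1)>0$ at a regular zero $y_1$. If $I$ is irrational, apply the lemma with $y_2=y_1$. If $I$ is rational, take for $y_2$ a global minimum on the line $\theta(y_1)+\beta$. Then $N(y_2)=0$, and $y_2$ is a regular zero after a small displacement of $y_1$ along its zero curve. In both cases the gain is positive. So we may assume that
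\begin{equation}\label{eq:Nneg}
N\le0\quad\text{at every regular zero.}
\end{equation}

\smallskip\noindent\emph{Step 3. The set $\mathcal M$ of global minima of $\LL$ contains a graph over $\theta\in\rr$.}
If $(\theta_0,\tau_0)$ were isolated in $\mathcal M$, the minimum of $\LL(\theta,\cdot)$ over a small interval around $\tau_0$ would be larger just to the right of $\theta_0$ than at $\theta_0$. This contradicts \eqref{eq:Nneg}. Thus $\mathcal M$ is a compact real analytic curve in $\tor^2$.

It has a branch that is not contained in a line. For rational $I$ this is because $\mathcal M$ meets every line. For irrational $I$ it is because $\LL$ cannot be constant on a dense line. Continue this branch through the finitely many singular points by means of Puiseux parameterizations. We obtain a closed curve in $\mathcal M$, whose lift has a locally injective analytic parameterization $s\mapsto(\theta(s),\tau(s))$, with $\theta'(s)$ periodic and not identically zero.

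Suppose that $\theta(s)$ has a local minimum $\theta_0$. For $\theta$ slightly larger than $\theta_0$, the curve has two points $\tau_1(\theta)<\tau_2(\theta)$, which merge as $\theta\downarrow\theta_0$. The maximum of $\LL(\theta,\cdot)$ between them exceeds $\min\LL$ and tends to $\min\LL$ as $\theta\downarrow\theta_0$. This again contradicts \eqref{eq:Nneg}. Hence $\theta(s)$ is strictly monotone, and the lift is a graph $\tau=a(\theta)$, where $a$ is continuous and is the sum of a linear and a periodic function.

Expand
\[
\LL(\theta,a(\theta)+u)=\min\LL+\sum_{i\ge m}\ell_i(\theta)u^i,\qquad \ell_m\not\equiv0 .
\]
The $\ell_i$ are continuous, have a common period, and are analytic in $s$. Moreover $m$ is even and $\ell_m\ge0$. Except for finitely many $\theta$ in each period, $a$ is analytic and $\ell_m>0$. There the graph consists of regular zeros, and
\begin{equation}\label{eq:MN}
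M=m\ell_mu^{m-1}(1+O(u)),\qquad N+a'M=\sum_{i\ge m}\ell_i'u^i .
\end{equation}

\smallskip\noindent\emph{Step 4. Two pulses.} Let $\beta'=\beta$ if $I$ is rational, and let $\beta'$ be arbitrary otherwise. Apply Lemma~\ref{lem:train} to the points of the graph over $\theta$ and $\theta+\beta'$. Since $M(x_1)=-\sigma E_1=-M(x_2)$, formula \eqref{eq:MN} shows that the gain is
\[
\sigma E_1\big(a'(\theta)-a'(\theta+\beta')+o(1)\big).
\]
If the periodic function $a(\theta+\beta')-a(\theta)$ is not constant, its derivative takes both signs, and we are done. So we may assume that $a(\theta+\beta)-a(\theta)$ is constant if $I$ is rational, and that $a$ is affine if $I$ is irrational.

\smallskip\noindent\emph{Step 5. Three pulses.} Suppose that some $\ell_i$ is not constant, and let $m'\ge m$ be the first such index. We apply Lemma~\ref{lem:train} to points $y_j$ of the graph over $\theta+\beta_j$, $j=1,2,3$, where $\beta_j$ and $\Delta$ do not depend on $\theta$. If $I=l/k$, take $\beta_j=(j-1)\beta$ and $\Delta=2\pi k$. If $I$ is irrational, the graph projects to a straight closed curve, to which the flow of $\omega$ returns in a constant time $\Delta$. Then take $y_2=y_1$ and $y_3=y_1+\Delta\omega$ in $\tor^2$.

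In both cases $a'$ has exactly the same value at the three points $x_j$. Since $\sum M(x_j)=0$, the terms $a'M$ do not contribute to the gain. Put
\[
\kappa=e^{-\Delta},\qquad(c_1,c_2,c_3)=-\sigma(1,\kappa-1,-\kappa),\qquad \gamma=\frac{m'}{m-1}>1 .
\]
Then $M(x_j)=E_1(c_j+o(1))$. We define $c_j^\gamma$ through the real root of odd order $m-1$. By \eqref{eq:MN}, the gain is
\[
(E_1/m)^\gamma\big(\Sigma'(\theta)+o(1)\big),\qquad
\Sigma(\theta)=\sum_{j=1}^3c_j^\gamma\,\Psi(\theta+\beta_j).
\]
Here $\Psi'=\ell_{m'}'\ell_m^{-\gamma}$. Explicitly, $\Psi=\ell_{m'}\ell_m^{-\gamma}$ if $m'>m$, and $\Psi=-(m-1)\ell_m^{-1/(m-1)}$ if $m'=m$. If $\Psi$ is bounded, then
\[
\osc\Sigma\ge\big(1-(1-\kappa)^\gamma-\kappa^\gamma\big)\osc\Psi>0 .
\]
If $\Psi$ is unbounded, then $m'=m$ is even and all the $c_j^\gamma$ are positive. So $\Sigma$ is continuous with values in $[-\infty,\infty)$, and takes the value $-\infty$. In either case $\Sigma$ is periodic and non-constant. Hence $\Sigma'>0$ on some interval, and we are done.

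\smallskip\noindent\emph{Step 6.} In the remaining case all the $\ell_i$ are constant. By analyticity in $\tau$, $\LL=F(\tau-a(\theta))$ with $F$ non-constant. The implicit function theorem, at a point where $F'\ne0$, shows that $a$ is analytic. It is not affine, since otherwise a directional derivative of $\LL$ would vanish. By Step 4, $I$ is rational and $a'(\theta+\beta)=a'(\theta)$.

On each line, $\LL$ is obtained from $g$ by one fixed convolution. This operator commutes with translations, and it is injective on periodic functions by \eqref{eq:f}. Therefore $g=G(\tau-a(\theta))$, and $(I,b)$ is exceptional.
\end{proof}

\begin{rem}\label{rem:family}
At an exceptional pair, $\LL=F(\tau-a(\theta))$ with $F(u)=\int v_0(\tau)G(u+\tau)\,d\tau$, and we may assume that $F$ is minimal at $0$. Lemma~\ref{lem:train} gives two-pulse trains with arbitrarily small $E=E_1$. The values $u_j$ of $\tau-a(\theta)$ at their pulses are close to $0$, and $F'(u_1)=-\sigma E=-F'(u_2)$. Since $a(\theta+\beta)-a(\theta)$ is constant, the same numbers $(E,u_1,u_2)$ define a train starting on every line. We call this a \emph{family of trains} of energy $E$.
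\end{rem}

\subsection{Part 3. From trains to trajectories}

We now build nested families of solutions in which the time of the next pulse is still free. Let $\delta>0$ be small. A \emph{fan at time $t_0$} is a $C^1$ family of solutions $z_\tau$, for $t_0+5\lambda\le\tau\le t_0+\eps^{-2/3}$, with two properties:
\begin{itemize}
\item $z_\tau$ has a passage that begins no later than $t_0-6\lambda$ and ends at $\tau$;
\item the derivative with respect to $\tau$ satisfies $|d^-|\le\delta$ and $Z\le\sqrt\eps$ at the pulse $\tau$, and $Z\le\eps^5$ on $[t_0,\tau-5\lambda]$.
\end{itemize}
By Lemma~\ref{lem:C0}(iii), these passages have energy at most $\eps^{10}$. The member with the largest $\tau$ is called the \emph{spine}.

\begin{lemma}\label{lem:fan}
Consider a $C^1$ family of solutions, parameterized by an interval, with a pulse that varies continuously in $[t_0-10\lambda,t_0-6\lambda]$. Assume that at this pulse
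\[
|\vt|+|d^+|\le R,\qquad |d^+|\ge1/R,\qquad Z\le R\sqrt\eps,
\]
and that $E^+$ takes a negative value and a value larger than $1/R$. For small $\eps$, a subfamily can be reparameterized as a fan at time $t_0$.
\end{lemma}

\begin{proof}
The time $t_2$ of the next pulse is continuous where $E^+>0$. It is smaller than $t_0$ where $E^+\ge1/R$, and tends to $\infty$ as $E^+\downarrow0$. So there is a subinterval on which its range is exactly $[t_0+5\lambda,t_0+\eps^{-2/3}]$. There $E=E^+\le\eps^{10}$, and Lemma~\ref{lem:C1} gives $|\vt_2|\ge1/(2RE)$. Thus $t_2$ can be used as the parameter. Dividing by $\vt_2$, we get $d_2^-=o(1)$ and $Z(t)\le C\sqrt{\eps E}+C\eps\lambda e^{t-t_2}$, which imply the required bounds.
\end{proof}

To obtain a first fan, fix $I(0)$, $\vp(0)$ and $q(0)=\pi$, and let $P(0)/\eps$ vary in a large fixed interval. Then $\vt=Z=0$ and $d^+=1$, so the lemma gives a fan at time $7\lambda$.

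\begin{lemma}\label{lem:exc}
Let $x_1^0,\dots,x_n^0$ be a train for $(I^0,b^0)$. If $r$ and $\delta$ are small enough, the following holds for small $\eps$. Consider a fan at time $t_0$, and a time $t\in[t_0,t_0+\eps^{-3/5}]$ at which, on the spine,
\[
(I,\ \lambda\omega,\ \bar x),\qquad \bar x:=(\vp,t)+6\lambda\omega,
\]
is $r$-close to $(I^0,b^0,x_1^0)$ in $\rr\times\tor^2\times\tor^2$. Then the fan contains a fan at time $t+15\lambda$, whose members have the following properties.
\begin{enumerate}
\item[(i)] At time $t$ they are $\eps^4$-close to the old spine in the variables $(I,\vp)$.
\item[(ii)] They have $n$ pulses in $[t,t+15\lambda]$, at times $t+(5+j)\lambda+O(1)$. Their phases and energies are $o(1)$-close to those of the train for $(I,\lambda\omega)$ that continues the given one and starts on the line through $\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r'\in(0,1)$ so that $E_1,\dots,E_{n-1}$ and $|\partial_\omega E_n|$ are positive for $x_1=x_1^0+u\omega^0$, $|u|\le r'$. For small $r$, they remain bounded below for the parameter $(I,\lambda\omega)$ and $x_1=\bar x+u\omega$. Moreover $E_n$ has opposite signs at $u=\pm r'$, with values bounded away from $0$.

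Consider the members $z_\tau$ with $\tau=t+6\lambda+u$. Integrating the bound $Z(t)\le\eps^5$ with respect to the parameter gives (i). As $\dot I=O(\eps)$, their pulse at time $\tau$ has phase $\bar x+u\omega+o(1)$. By Lemma~\ref{lem:C0}, this pulse and the next $n-1$ follow \eqref{eq:rec} up to $o(1)$. By \eqref{eq:dpm} and Lemma~\ref{lem:C1},
\[
d_j^+=d_j^--\sigma\vt_j\partial_\omega M(x_j),\qquad
\vt_{j+1}=\vt_j-d_j^+/E_j+o(1),\qquad d_{j+1}^-=d_j^++o(1),
\]
with $\vt_1=1$ and $|d_1^-|\le\delta$, while $Z=O(\sqrt\eps)$. This is the linearization of \eqref{eq:rec}. Hence $d_n^+=\partial_\omega E_n+O(\delta)+o(1)$ is bounded away from $0$, and Lemma~\ref{lem:fan} applies at the last pulse. In the resulting fan the last outgoing energy is $o(1)$. So $u$ is $o(1)$-close to the zero of $E_n$, which gives (ii).
\end{proof}

Only finitely many trains will be used in this lemma, so one $\delta$ serves for all of them.

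We define a \emph{pseudo-orbit} as follows. It follows the spine of the current fan. At a time $t$ allowed by Lemma~\ref{lem:exc} we may \emph{launch an excursion}, that is, pass to the spine of the new fan. The excursion occupies $[t,t+15\lambda]$, and its \emph{gain} is the integral of $vg_\vp$ over this interval. The next excursion must be launched within a time $\eps^{-3/5}$ after its end. Outside the excursions, and at their endpoints, $w+|P|=O(\eps^5)$.

Every spine belongs to all the previous fans. It is therefore a true trajectory, with the chosen value of $I(0)$, and satisfies $|P|\le C\eps$ from time $0$ to the current time. \emph{To prove (a), it is enough to construct a pseudo-orbit that reaches $I_+$ in time $O(\lambda/\eps)$.} In such a time the jumps at the launches add up to $O(\eps^3)$. They are absorbed by the error terms below, and we omit them from the formulas.

If there is no exceptional action, put $\mathcal I=[I_--2,I_++2]$ and $\rho\equiv1$. Otherwise, let $\varpi$ be the least positive period of $a'$ and let $\nu=I-I_*$. Denote by $\hat\beta$ the representative of $\lambda\nu$ modulo $\varpi$ in $(-\varpi/2,\varpi/2]$, and put
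\[
\mathcal I=\{I\in[I_--2,I_++2]:|\nu|\ge\lambda^{-2}/2\},\qquad
\rho(I)=\min\{1,\,|\nu|+|\hat\beta|\}.
\]
The function $\rho$ is $(\lambda+1)$-Lipschitz, and
\begin{equation}\label{eq:rho}
\rho\ge c/\lambda\quad\text{on }\mathcal I,\qquad \int_{\mathcal I}\frac{dI}{\rho(I)}\le C .
\end{equation}
Indeed, the cell $|\lambda\nu-j\varpi|\le\varpi/2$ contributes $O(\lambda^{-1}\log\lambda)$ to the integral if $j=0$, and $O(\lambda^{-1}\log(2+\lambda/|j|))$ if $0<|j|\le C\lambda$.

\begin{prop}\label{prop:gate}
There are $r_0,c,C>0$ with the following property. For small $\eps$ and each $I_0\in\mathcal I$ there is a closed disc $D(I_0)\subset\tor^2$ of radius $r_0$ such that, whenever $|I-I_0|\le\lambda^{-3}$ and $(\vp,t)\in D(I_0)$ between excursions, one can launch an excursion with gain in $[c\rho(I_0),C]$.
\end{prop}

\begin{proof}
By compactness, it is enough to treat $(I_0,\lambda\omega_0)$ in a small neighborhood of a given pair, where $\omega_0=(I_0,1)$. The disc will be centered at $x_1^0-6\lambda\omega_0$, for a suitable train. Replacing $I_0$ by $I$ changes $\lambda\omega$ by at most $\lambda^{-2}=o(\rho(I_0))$. If the pair is not exceptional, the claim follows from Proposition~\ref{prop:train} and Lemmas~\ref{lem:exc} and~\ref{lem:C0}(ii).

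Let the pair $(I_*,b)$ be exceptional. Put
\[
\theta=\vp-I_*t,\qquad \EE=\sigma P-\eps vg,\qquad B=\frac{a'(\theta)}{1-\nu a'(\theta)} .
\]
By \eqref{eq:motion} and \eqref{eq:rigid}, along any solution
\begin{equation}\label{eq:exact}
\dot\EE=-\eps v(1-\nu a')G',\qquad \eps vg_\vp=B\dot\EE .
\end{equation}
Launch an excursion along a family of trains of energy $E$ (Remark~\ref{rem:family}), with pulses $t_1,t_2$. Since $\EE=O(\eps^5)$ at both ends, its gain is $\eps^{-1}\int(B-B(t_1))\dot\EE\,dt+O(\eps^4)$.

In the next formulas $o(\cdot)$ refers to the limit $\eps\to0$, $(I,\lambda\omega)\to(I_*,b)$, with $E$ fixed and $\rho\ge c/\lambda$. We have $t_2-t_1=\lambda-\log E+o(1)$, and $\theta$ is linear in time up to $O(\eps\lambda^2)$. So, at a time $t_j+\tau$ of the excursion in the $j$-th loop,
\[
B-B(t_1)=a''(\theta(t_1))\big[\nu\tau+(j-1)(\hat\beta-\nu\log E)\big]+o(\rho)(1+\tau^2).
\]
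Also $\dot\EE/\eps\to-v_0(\tau)G'(u_j+\tau)$, with a uniform exponential bound. For $j=2$ the integral of this limit is $-F'(u_2)=-\sigma E$. Hence the gain is
\begin{equation}\label{eq:gain}
-\sigma E\,a''(\theta(t_1))\,(\hat\beta-\zeta\nu)+o(\rho),\qquad
\zeta=\log E-\sigma\frac{W(u_1)+W(u_2)}{E},
\end{equation}
where $W(u)=\int\tau v_0(\tau)G'(u+\tau)\,d\tau$ is analytic.

The solutions $u_j$ of $F'(u_j)=\mp\sigma E$ are convergent series in a fractional power of $E$. So the quotient in \eqref{eq:gain} either has a finite limit as $E\to0$, or grows like a negative power of $E$. In both cases $|\zeta|\to\infty$. We can therefore fix two families with different values of $\zeta$. For each $(\hat\beta,\nu)$, one of them satisfies $|\hat\beta-\zeta\nu|\ge c\rho$. Since $a'$ is periodic and non-constant, $a''$ takes both signs. In each family fix one train with $a''>0$ and one with $a''<0$. By \eqref{eq:gain}, one of these four trains gives the required gain.
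\end{proof}

\subsection{Part 4. Inner dynamics}

The term $-\eps f(0)g_\vp$ in \eqref{eq:motion} is the force of the inner dynamics on $\widetilde\Lambda$. During one excursion it can change $I$ by order $\eps\lambda$, which exceeds the effect of the pulses. We control it over longer times.

The \emph{resonant zones} are the intervals $|I-l/k|\le\sqrt\eps\,\lambda^5$, with $l/k$ irreducible and $1\le k\le\lambda^3$. They are disjoint, and $O(\lambda^6)$ of them meet our range of actions. Put $S=\eps^{-1/2}\lambda^{-2}$.

\begin{lemma}\label{lem:avg}
If $I(t_0)$ is bounded and lies outside the resonant zones, then along a trajectory or a pseudo-orbit, for $\psi\in C^1(\tor^2)$ with mean $\bar\psi$,
\[
\frac1S\int_{t_0}^{t_0+S}\psi(\vp(t),t)\,dt=\bar\psi+O(\lambda^{-3}\|\psi\|_{C^1}).
\]
\end{lemma}

\begin{proof}
The angle $\vp$ is linear in time up to $O(\eps S^2)=O(\lambda^{-4})$. Let $Q=S\lambda^{-3}$. Dirichlet's theorem gives an irreducible fraction $l/k$ with $k\le Q$ and $|I(t_0)-l/k|\le1/(kQ)$. By hypothesis $k>\lambda^3$. During a time $2\pi k$ the linear motion stays $O(1/Q)$-close to a closed line with direction $(l/k,1)$. The average of $\psi$ on that line is $\bar\psi+O(\|\psi\|_{C^1}/k)$. The last incomplete period is a fraction $O(\lambda^{-3})$ of $S$.
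\end{proof}

Close to the zone of $l/k$ we use the variables
\[
\theta=\vp-lt/k,\qquad y=(I-l/k)/\sqrt\eps,\qquad s=\sqrt\eps\,t,
\]
and the averaged potential $U(\theta)=\frac{f(0)}{2\pi k}\int_0^{2\pi k}g(\theta+lt/k,t)\,dt$. Its $C^2$ norm is bounded independently of $l/k$. As long as $|y|\le2\lambda^5$, the angle $\theta$ changes by $O(\sqrt\eps\lambda^8)$ in a time $2\pi k$. Summing over these periods, on any $s$-interval of length at most $\lambda^{30}$ we get
\begin{equation}\label{eq:res}
\frac{d\theta}{ds}=y,\qquad
\Delta y=-\int U'(\theta)\,ds+\sqrt\eps\int vg_\vp\,dt+O(\eps^{1/3}).
\end{equation}

\subsection{Part 5. Combination of the two dynamics}

It is enough to show that every sequence $\eps\to0$ has a subsequence along which (a) holds with some constant $C$. If there is an exceptional action, we may thus assume that $\lambda(I_*,1)$ converges in $\tor^2$ to some $b_*$. The pair $(I_*,b_*)$ is exceptional.

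Choose $I(0)\in(I_--1,I_--1/2)$, at distance at least $1/10$ from $I_*$ and at least $\sqrt\eps$ from the resonant zones. We advance the pseudo-orbit in three different ways, according to the value of the action.

\subsubsection*{Outside the resonant zones}

Let $I_0=I(t_0)\in\mathcal I$ lie outside the zones. During $[t_0,t_0+S-15\lambda]$, launch an excursion as soon as $(\vp,t)\in D(I_0)$ and the previous one has ended. Lemma~\ref{lem:avg}, applied to a bump function, shows that a time at least $cS$ is spent in $D(I_0)$. This time is covered by the excursions and a final interval of length $15\lambda$, so there are at least $cS/\lambda$ excursions. Applying the lemma to $g_\vp$ and using \eqref{eq:rho}, we find that the increment of $I$ in time $S$ satisfies
\[
C\eps S\ge\Delta I\ge\eps S\big(c\rho(I_0)\lambda^{-1}-C\lambda^{-3}\big)\ge c'\eps S\rho(I_0)/\lambda .
\]
Thus $S\le C\lambda\eps^{-1}\int_{I_0}^{I_0+\Delta I}dI/\rho$. By \eqref{eq:rho}, all these steps together take a time $O(\lambda/\eps)$.

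\subsubsection*{Crossing a resonant zone}

Suppose that a step ends in the zone of $l/k\in\mathcal I$. Then $y=-\lambda^5+o(1)$. We use the excursions to imitate a small torque.

Divide time into blocks of length $7\lambda^3$. There is an arc $\mathcal A\subset\tor$ of length $r_0$ such that, if $\theta\in\mathcal A$ at the beginning of a block, the pseudo-orbit enters $D(l/k)$ within a time $2\pi k$. An excursion with gain in $[c/\lambda,C]$ can then be completed in the block. Let $\chi\ge0$ be a $2\pi$-periodic function supported in the middle half of $\mathcal A$, with integral $1$ over a period and $\|\chi\|_{C^1}\le C$. Let $\mu=\lambda^{-5}$.

From a starting time to be chosen, we apply the following rule. An excursion is launched in a block if, at its beginning, $\theta\in\mathcal A$ and the deficit $\int(\mu\chi(\theta)-vg_\vp)\,dt$ is positive. The term $\mu\chi$ adds $O(\lambda^{-2})$ per block, which is less than one gain. It adds nothing in a block that begins outside $\mathcal A$. So the deficit stays bounded, and \eqref{eq:res} becomes
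\begin{equation}\label{eq:torque}
\Delta y=-\int V'(\theta)\,ds+O(\eps^{1/3}),\qquad V(\theta)=U(\theta)-\mu\int_0^\theta\chi .
\end{equation}
If $\tilde y$ is $y$ minus the error term, the derivative of $\tilde y^2/2+V$ is $O(\eps^{1/3})$. Hence $y^2/2+V$ is conserved up to $O(\eps^{1/4})$.

Let $\theta_*$ be a maximum point of the periodic function $V(\theta)+\mu\theta/2\pi$. For a small constant $c_0$,
\begin{equation}\label{eq:V}
0\le V(\theta_*)-V(\theta)-\frac{\mu}{2\pi}(\theta-\theta_*)\le C\quad\text{on }\rr,\qquad
V'\le-\frac{\mu}{4\pi}\quad\text{for }|\theta-\theta_*|\le c_0\mu .
\end{equation}
Replacing $\theta_*$ by $\theta_*+2\pi$ lowers $V(\theta_*)$ by $\mu$. Before starting the rule, we wait without excursions. Then it is $y^2/2+U$ that is almost conserved, so $y^2/2+V$ increases by about $2\mu$ in two turns of $\theta$. We start the rule at a moment when it equals $V(\theta_*)$, for one of these $\theta_*$. From then on,
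\[
y^2/2=V(\theta_*)-V(\theta)+O(\eps^{1/4}).
\]
By \eqref{eq:V}, initially $\theta-\theta_*$ is positive and of order $\lambda^{15}$, and $|y|\ge c\mu$ whenever $\theta\ge\theta_*+c_0\mu$. So $\theta$ decreases to $\theta_*+c_0\mu$ in an $s$-time $O(\lambda^{20})$. It cannot reach $\theta_*-c_0\mu$, where $y^2$ would be negative. Between these two points $|y|=O(\mu)$ and the force is at least $\mu/4\pi$. Hence $\theta$ comes back to $\theta_*+c_0\mu$, with $y>0$, in an $s$-time $O(1)$. After a further $s$-time $O(\lambda^{20})$ we reach $y=\lambda^5+1$, and we complete the current block.

The conditions for \eqref{eq:res} hold throughout, and all waiting times are shorter than $\eps^{-3/5}$. All the zones together take a time $O(\lambda^{26}/\sqrt\eps)=o(1/\eps)$. This proves (a) when there is no exceptional action.

\subsubsection*{Crossing the exceptional resonance}

The previous two procedures bring the action to $\nu=-\lambda^{-2}(1+o(1))$. They can be resumed as soon as $\nu\ge\lambda^{-2}$ and $I$ is outside the resonant zones. So it remains to move upwards through $|\nu|\le2\lambda^{-2}$.

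In this region $(I,\lambda\omega)\to(I_*,b_*)$. Fix a family of trains for this pair, of energy $E$. Its initial points with $0\le\theta\le2\pi$ form a compact set that meets every line. Using finitely many of them in Lemma~\ref{lem:exc}, we can always launch an excursion after a bounded waiting time. Along the pseudo-orbit,
\begin{equation}\label{eq:step}
\EE/\eps=\sigma E\,\mathbf 1+O(w)+o(1),
\end{equation}
where $\mathbf 1$ is the indicator function of the intervals between the two pulses of an excursion. Each of these intervals has length $\lambda+O(1)$.

Let $\theta=\vp-I_*t$, let $\bar G$ be the mean of $G$, and put
\[
X=\EE+\eps f(0)(g-\bar G)=O(\eps),\qquad J=\nu-a'(\theta)X .
\]
From \eqref{eq:motion} and \eqref{eq:exact}, $(1-\nu a')\dot\nu=a'\dot X$, and therefore $\dot J=-a''X\dot\theta+a'\nu\dot\nu$. Consider a time interval on which $\theta$ has bounded total variation. Integrating by parts, $\int a'\nu\,d\nu=O(\lambda^{-2}\osc\nu)$. Since $\nu=J+O(\eps)$, we conclude that
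\begin{equation}\label{eq:J}
\osc\nu=O(\eps),\qquad \Delta J=-\int a''(\theta)X\,d\theta+o(\eps).
\end{equation}
Let $Y$ be a large constant.

\smallskip\noindent\emph{The range $|J|\ge Y\eps$.} One step consists of a full turn of $\theta$. If $\nu=\nu_0$ at its beginning, it lasts a time of order $1/|\nu_0|$, and
\[
\Delta J=-\nu_0\int a''X\,dt+O(\eps/Y)+o(\eps).
\]
The integral of $a''(g-\bar G)$ over one period of $G$ is $O(\nu_0)$, so this part of $X$ contributes $o(\eps)$. By \eqref{eq:step}, an excursion contributes $-\sigma\eps E\lambda\nu_0(a''(\theta)+o(1))$.

We launch excursions as often as possible while $\theta$ lies in a fixed arc on which $-\sigma\nu_0a''\ge c|\nu_0|$. There are at least $c/(\lambda|\nu_0|)$ of them, and they contribute at least $c\eps$. Elsewhere we launch one every $\lambda^2+O(1)$ units of time, and these contribute $O(\eps/\lambda)$. So $c\eps\le\Delta J\le C\eps$ if $Y$ is large. The total duration of these steps, for both signs of $J$, is at most
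\[
\frac C\eps\int_{Y\eps/2}^{1}\frac{dJ}{J}=O(\lambda/\eps).
\]

\smallskip\noindent\emph{The range $|J|\le Y\eps$.} Now put $y=J/\eps$, $h=X/\eps$ and $s=\eps t$. We arrive with $y\in[-Y,-Y+C]$. Passing to a subsequence, we may assume that the point of arrival $(\theta,y)\in\tor\times\rr$ converges. By \eqref{eq:J} and Gronwall's inequality, on bounded $s$-intervals $y$ is bounded and
\[
\frac{d\theta}{ds}=y+a'h,\qquad \Delta y=-\int a''h\,(y+a'h)\,ds+o(1).
\]
We use two modes. In mode $0$ we launch an excursion every $\lambda^2+O(1)$ units of time, and in mode $1$ every $16\lambda+O(1)$ units. By \eqref{eq:step}, in mode $i$ the functions $h$ and $h^2$ of $s$ converge weakly to the constants $\alpha_i$ and $\alpha_i^2+\gamma_i$, where
\[
\alpha_0=0,\qquad \alpha_1=\frac{\sigma E}{16},\qquad
\gamma_0=f(0)^2\,\overline{(G-\bar G)^2},\qquad \gamma_1=\gamma_0+\frac{15E^2}{256}.
\]
By the Arzel\`a--Ascoli theorem and uniqueness for the limit equation, $(\theta,y)$ converges uniformly to a solution of the Hamiltonian
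\[
K_i(\theta,y)=\tfrac12\big(y+\alpha_ia'(\theta)\big)^2+\tfrac12\gamma_i\,a'(\theta)^2 .
\]
So it is enough to go from the limit point to $y>Y$ by following the flows of $K_0$ and $K_1$ forwards in time, with finitely many switches.

The flow of $K_i$ has the periodic orbits
\[
y=-\alpha_ia'\pm\sqrt{2\kappa-\gamma_ia'^2},\qquad 2\kappa>\gamma_i\max a'^2 .
\]
They fill two open regions $\mathcal R_i^\pm$. The function $K_{1-i}$ is not constant on any of these orbits. Otherwise, since $a'$ is not constant, the quadratic forms $K_0$ and $K_1$ in $(a',y)$ would be proportional on infinitely many rays, and hence everywhere. This is impossible because $\alpha_1\neq0$.

Consequently $\{K_0,K_1\}$ takes both signs on each orbit. A short use of the other mode then leads from the orbit to every nearby orbit of the same region, and from every nearby orbit to it. By connectedness, any two points of one region can be joined in both directions.

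The regions $\mathcal R_0^+$ and $\mathcal R_1^+$ contain all points with $y$ large, and $\mathcal R_0^-$ and $\mathcal R_1^-$ contain all points with $-y$ large. Over a point $\theta$ where $|a'|$ is maximal, $\mathcal R_i^\pm$ is the half-line $\pm(y+\alpha_ia'(\theta))>0$. As $\alpha_1a'(\theta)\ne0$, one of the upper regions meets one of the lower regions. Therefore any two points in the union of the four regions can be joined. For large $Y$ this gives the required path, and the corresponding pseudo-orbit takes a time $O(1/\eps)$.

This completes the proof of (a).

\subsection{Part 6. The stability statements}

\begin{proof}[Proof of (b)]
Suppose that $|P|\le\sqrt\eps$. Where $w\ge\eps^{1/4}$ we have $w\le\dot q^2\le3w$. So each complete visit to this region lasts at least $c\lambda$, and each visit contributes $O(1)$ to $\int w\,dt$. Hence $\int|v|\,dt\le CS/\lambda$ on every time interval of length $S$. By Lemma~\ref{lem:avg}, on such an interval $|\Delta I|\le C\eps S/\lambda$, unless it begins in a resonant zone.

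Divide a crossing of $[I_-,I_+]$ into intervals of length $S$. Those that begin in a zone, together with the last incomplete one, cover a set of actions of measure $o(1)$. So at least $c\lambda/(\eps S)$ other intervals are needed.
\end{proof}

\begin{proof}[Proof of (c)]
Let $g=G(k\vp-lt)$. If $k=0$, the action is constant. Otherwise the change $(I,\vp)\mapsto(I-l/k,\vp-lt/k)$ makes the system autonomous, as in \cite{DH11}. Shrinking $[I_-,I_+]$, we may assume that it does not contain $0$ in the new variables. Suppose that it is crossed for a sequence $\eps_n\to0$, on energy levels $h_n$. After passing to a subsequence there are two cases.

Assume that $h_n\to h\in\rr$. On the level $H_0=h$ we have $P=\sigma(h-I^2/2)$. Choose a subinterval of actions on which $P\in(-2,0)$ or $P>0$. Over it the level consists of one or two families of invariant tori, with frequency ratio $\Omega(P)/I$, where $\Omega$ is the frequency of the pendulum. This ratio is not constant. Indeed, $\Omega^2$ is analytic and is of order $(\log|P|)^{-2}$ near $P=0$, so it is not affine in $P$. By the isoenergetic KAM theorem \cite[Chapter 6]{AKN}, a torus of each family persists on the level $h_n$ for large $n$. These tori block the crossing.

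Assume that $|h_n|\to\infty$. Then $|\dot q|\sim\sqrt{2|h_n|}$. Taking $q$ as time, the return map to $q=0$ is an exact area-preserving map of the form
\[
(\vp,I)\mapsto\big(\vp+\delta_n(I+o(1)),\ I+\delta_n\,o(1)\big),\qquad \delta_n=2\pi/\sqrt{2|h_n|},
\]
with errors that are small on a fixed complex neighborhood. Moser's small twist theorem \cite[\S\S32--34]{SM}, whose smallness condition does not depend on $\delta_n$, gives an invariant circle near the middle of the interval. It generates an invariant torus, which again blocks the crossing.
\end{proof}

\end{document}
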